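\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Sharp convergence rates in homogenization of nonlocal spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piatnitski and Rybalko proved that the bottom of the spectrum of a convolution type operator in a locally periodic environment converges to a limit given by a Hamilton--Jacobi equation. We find the sharp rate of this convergence. For coefficients with modulus of continuity $\omega$ in the slow variables the error is at most $C\inf_r(\omega(r)+\ve^2/r^2)$, and this is optimal for every $\omega$. The rate is $\ve^{2/3}$ for Lipschitz coefficients, and it improves to $\ve$ for $C^{1,1}$ coefficients when the boundary is inactive. We assume no symmetry, no nondegeneracy, and no existence of principal eigenfunctions.
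\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain and $\ve>0$ a small parameter. The subject of this paper is the operator
\begin{equation}\label{op}
\mathcal L_\ve\rho(x)=-\frac1{\ve^d}\int_\Omega J\Bigl(\frac{x-y}{\ve}\Bigr)\kappa\Bigl(x,y,\frac x\ve,\frac y\ve\Bigr)\rho(y)\,dy+a\Bigl(x,\frac x\ve\Bigr)\rho(x),
\end{equation}
where $J\ge0$ decays rapidly, and $\kappa>0$ and $a$ are periodic in the fast variables $x/\ve$, $y/\ve$. We ask how fast the bottom point $\lambda_\ve$ of its spectrum approaches its limit.

Operators of this type describe the dispersal of a population in a finely structured habitat with a hostile exterior. The sign of $\lambda_\ve$ decides between persistence and extinction, see \cite{Cov10,LCW}. Periodic homogenization of the dispersal part was carried out in \cite{PZ17,PZ19}, and operator estimates for non-symmetric periodic kernels in the whole space are given in \cite{PSSZ}.

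Our starting point is the main theorem of Piatnitski and Rybalko \cite{PR}, a nonlocal counterpart of \cite{PR16}. It states that $\lambda_\ve\to-\Lambda$, where $\Lambda$ is the additive eigenvalue of an effective Hamilton--Jacobi equation with state constraints. The proof uses half-relaxed limits and gives no rate. Finer results are known under structural assumptions. For purely periodic coefficients a two-term formula, with a correction of order $\ve^2$, is proved in \cite{PR}; see \cite{BCV} for homogeneous symmetric kernels. V.~and A.~Rybalko \cite{RR} treat the self-adjoint case with radial $J$, $\kappa=1$ and a non-oscillating $a\in C^2$ having a unique nondegenerate minimum. They expand the low eigenvalues and find a first correction of order $\ve$ for an interior minimum and of order $\ve^{2/3}$ for a boundary one. Vo and Xin \cite{VX} obtain a Hamilton--Jacobi limit for a related periodic problem, and a first correction for symmetric dispersal in one dimension. For local equations, rates in the vanishing viscosity limit are studied in \cite{TZ} (ergodic constants on the torus) and \cite{CD} (the Cauchy problem). We know of no earlier error estimate for the general operator \eqref{op}.

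We prove, for every operator covered by \cite{PR}, that
\begin{equation}\label{intro}
|\lambda_\ve+\Lambda|\le C\inf_{0<r\le1}\Bigl(\omega(r)+\frac{\ve^2}{r^2}\Bigr),
\end{equation}
where $\omega$ is a modulus of continuity of the coefficients in the slow variables. The estimate is optimal for every kernel $J$, every domain and every $\omega$. It shows that the order $\ve^{2/3}$ found in \cite{RR} is the worst possible one among all Lipschitz coefficients, including oscillating and non-symmetric ones. We determine the order of the error only, and do not compute coefficients of an expansion.

There are two difficulties. The first is that neither $\mathcal L_\ve$ nor the cell problems need have principal eigenfunctions, so there is no spectral gap to perturb from. We divide the kernel by $a+s$, where $-s$ is the spectral parameter, as in the existence theory of \cite{Cov10}. The resulting compact operators turn out to obey estimates that involve only $\int(a+s)^{-1}d\xi$, and this integral is automatically bounded.

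The second is that smoothing at a scale $r$ produces errors of order $\ve/r$, which would give only $\ve^{1/2}$ for Lipschitz coefficients. For self-adjoint operators the better bound $\ve^2/r^2$ comes from the IMS localization formula, see \cite{Sim}, which is not available here. We show that each error of order $\ve/r$ carries the square root of a local variance, while convexity yields a gain proportional to that variance. The gain from mollifying a subsolution of a uniformly convex Hamilton--Jacobi equation was used by Evans and Gomes \cite{EG}. The main new step is the opposite passage: a suitable average of the logarithm of any positive supersolution of the nonlocal problem is a subsolution of the effective equation, with the same small error. The two-scale test function and the factorization leading to a balanced kernel are adapted from \cite{PR}.

The results are stated in Section~\ref{s2}. Section~\ref{s3} contains uniform estimates for periodic kernels. They are applied to locally periodic operators in Section~\ref{s4}, and optimality is proved in Section~\ref{s5}.

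\section{Problem setup. Rate of convergence of the bottom point of the spectrum}\label{s2}

Throughout, $\Omega$ is a bounded Lipschitz domain and $\mathrm d(x)$ is the signed distance to $\partial\Omega$, positive in $\Omega$. For $t\in\R$ we put $\Omega^t=\{\mathrm d>-t\}$. With $\T^d=\R^d/\mathbb Z^d$, our hypotheses are
\begin{gather}
J\in C(\R^d),\quad J\ge0,\quad J(0)>0,\quad \sup_zJ(z)e^{t|z|}<\infty\ \text{ for every }t>0,\label{J}\\
\kappa\in C(\overline\Omega\times\overline\Omega\times\T^d\times\T^d),\quad a\in C(\overline\Omega\times\T^d),\quad M^{-1}\le\kappa\le M,\quad|a|\le M.\label{coef}
\end{gather}
They are slightly weaker than those of \cite{PR}, where $\partial\Omega\in C^1$ and $J(z)\le Ce^{-|z|^{1+\beta}}$. Define
\begin{equation}\label{lam}
\lambda_\ve=\sup\{\lambda\mid\exists\,\rho\in C(\overline\Omega),\ \rho>0,\ \mathcal L_\ve\rho\ge\lambda\rho\}.
\end{equation}
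This is the point of the spectrum with the least real part \cite[Theorem 2.2]{LCW}. The effective Hamiltonian $G(p,x)$, denoted by $-H(p,x)$ in \cite{PR}, is the infimum of all $s$ for which some positive $\varphi\in C(\T^d)$ satisfies
\begin{equation}\label{G}
\int_{\R^d}J(z)e^{p\cdot z}\kappa(x,x,\xi,\xi-z)\varphi(\xi-z)\,dz\le(a(x,\xi)+s)\varphi(\xi)\quad\text{on }\T^d.
\end{equation}
The additive eigenvalue of the state constraint problem for $G$ is (see \cite{CDL,PR})
\begin{equation}\label{Lam}
\Lambda=\inf_{W\in C^1(\overline\Omega)}\ \max_{x\in\overline\Omega}G(\nabla W(x),x).
\end{equation}
Our proofs use only the formulas \eqref{lam}--\eqref{Lam}.

Let $\omega$ be a continuous, concave, nondecreasing function on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$ for $r\le1$, such that
\begin{equation}\label{mod}
|a(x,\xi)-a(x',\xi)|\le\omega(|x-x'|),\qquad|\kappa(X,\xi,\eta)-\kappa(X',\xi,\eta)|\le\omega(|X-X'|)
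\end{equation}
for all $x,x'\in\overline\Omega$, $X,X'\in\overline\Omega\times\overline\Omega$ and $\xi,\eta\in\T^d$. Such a function exists whenever \eqref{coef} holds.

\begin{thm}\label{T1}
Under conditions \eqref{J}, \eqref{coef}, \eqref{mod}, estimate \eqref{intro} holds for all $\ve>0$, with $C$ depending only on $J$, $\Omega$ and $M$. In particular, if $a$ and $\kappa$ are H\"older continuous of order $\alpha\in(0,1]$ in the slow variables, uniformly in the fast ones, then
\[
\lambda_\ve=-\Lambda+O\bigl(\ve^{2\alpha/(2+\alpha)}\bigr).
\]
\end{thm}

The right-hand side of \eqref{intro} always tends to zero, so Theorem~\ref{T1} contains the main theorem of \cite{PR}.

A rate better than $\ve^{2/3}$ requires a condition at the boundary. We call the boundary \emph{inactive} if there are $\gamma>0$ and a Lipschitz function $W$ on $\overline\Omega$ with
\begin{equation}\label{inact}
G(\nabla W,x)\le\Lambda\ \text{ a.e. in }\Omega,\qquad G(\nabla W,x)\le\Lambda-\gamma\ \text{ a.e. in }\Omega\setminus\Omega^{-\gamma}.
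\end{equation}
This is the usual way of saying that the Aubry set stays away from $\partial\Omega$. For $\kappa=1$ and $a=a(x)$ it means that $a$ does not attain its minimum on $\partial\Omega$.

\begin{thm}\label{T2}
Assume \eqref{J}, \eqref{coef}, \eqref{inact}, and let $\alpha\in(0,1]$. Suppose that $a$ and $\kappa$ have continuous extensions to all values of the slow variables which are bounded in $C^{1,\alpha}$ in these variables, uniformly in the fast ones. Then
\[
\lambda_\ve=-\Lambda+O\bigl(\ve^{2(1+\alpha)/(3+\alpha)}\bigr).
\]
In particular, the error is $O(\ve)$ for $C^{1,1}$ coefficients.
\end{thm}

\begin{thm}\label{T3}
Let $J$ satisfy \eqref{J}, let $\kappa=1$, and let $a=a(x)$ be continuous with $\min_{\overline\Omega}a=0$. Suppose that $a(x)\ge f(|x_1-t|)$ for some $t\in\R$ and some continuous nondecreasing $f$ that vanishes exactly at $0$. Then there is $c>0$ such that, for small $\ve$,
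\[
\lambda_\ve+\Lambda\ge c\inf_{0<r\le1}\bigl(f(r)+\ve^2/r^2\bigr).
\]
\end{thm}

Let $x_0\in\Omega$. The choice $a=\omega(|x-x_0|)$ shows that Theorem~\ref{T1} is sharp for each $\omega$, and $a=|x-x_0|^{1+\alpha}$ does the same for Theorem~\ref{T2}. The affine function $a=x_1-\min_{\overline\Omega}x_1$ gives an error of exact order $\ve^{2/3}$, so \eqref{inact} cannot be dropped from Theorem~\ref{T2}.

\section{Periodic case}\label{s3}

We write $Y=[-\frac12,\frac12]^d$ and $D_yv(\xi)=v(\xi-y)-v(\xi)$, and $f\asymp g$ means $cg\le f\le Cg$. Fix $z_0\in(0,1]$ such that $J(z)\ge J(0)/2$ for $|z|\le z_0$. Fix also $n$ such that the $n$-fold convolution power $\mathbf 1_{B_{z_0}}^{*n}$ is positive on $Y$. Then every periodic $f\ge0$ satisfies
\begin{equation}\label{basic}
\int_{\R^d}J(z)e^{t|z|}f(\xi\pm z)\,dz\le C_t\int_{\T^d}f,\qquad\mathbf 1_{B_{z_0}}^{*n}*f\ge c\int_{\T^d}f .
\end{equation}
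We also use Glaeser's inequality, an immediate consequence of Taylor's formula: a nonnegative $C^2$ function on a Euclidean space satisfies
\begin{equation}\label{gl}
|\nabla f|^2\le2f\,\sup|\nabla^2f| .
\end{equation}

\subsection{Problem reduction}

\begin{lem}\label{L1}
Let $S>0$. The following statements hold with $C=C(J,M,S)$.
\begin{itemize}
\item[(i)] We have $-C\le\lambda_\ve\le\min_{\overline\Omega}a(x,x/\ve)$, and $-\min_\xi a(x,\xi)\le G(p,x)\le C$ for $|p|\le S$. The function $G$ is convex in $p$, hence $C$-Lipschitz on $\{|p|\le S\}$.
\item[(ii)] If $a$ and $\kappa$ are changed by at most $\sigma$, keeping \eqref{coef}, then $\lambda_\ve$ and $G(p,x)$, $|p|\le S$, change by at most $C\sigma$. Likewise $|G(p,x)-G(p,x')|\le C\omega(|x-x'|)$ for $|p|\le S$.
\item[(iii)] If $G(p,x)<s\le S$, then $|p|\le C$, $a(x,\cdot)+s>0$ and $\int_{\T^d}(a(x,\xi)+s)^{-1}d\xi\le C$.
\end{itemize}
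\end{lem}

\begin{proof}
The bounds in (i) follow from constant test functions and the positivity of the integral terms. Convexity follows from H\"older's inequality applied to geometric means of test functions.

For (ii), note that the integral terms grow at most by the factor $1+M\sigma$. Since $(1+M\sigma)(a+s)\le a+s+C\sigma$ for bounded $s$, the same test function can be used.

For (iii), write \eqref{G} as $K\varphi\le(a+s)\varphi$. Clearly $a+s>0$. At a minimum point of $\varphi$ we get $\int Je^{p\cdot z}dz\le C$, so $|p|\le C$. Since $K\varphi\le C\varphi$, \eqref{basic} gives
\[
(a+s)\varphi\ge K\varphi\ge cK^n\varphi\ge c\int_{\T^d}\varphi .
\]
Thus $(a+s)^{-1}\le C\varphi/\int\varphi$, and it remains to integrate.
\end{proof}

Part (iii) suggests the following class. An \emph{$N$-kernel} is a function
\[
k(\xi,z)=J(z)\varkappa(\xi,\xi-z)w(\xi-z),
\]
where $\varkappa$ and $w$ are continuous and periodic, $N^{-1}\le\varkappa\le N$, $w\ge N^{-1}$ and $\int_{\T^d}w\le N$. No pointwise upper bound is imposed on $w$. In the rest of this section $|p|\le N$, and constants depend only on $J$ and $N$.

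The operator $Pf(\xi)=\int k(\xi,z)e^{p\cdot z}f(\xi-z)\,dz$ is compact on $C(\T^d)$. By \eqref{basic}, $P^nf\asymp\int_{\T^d}wf$ for $f\ge0$. The Krein--Rutman theorem gives a unique positive eigenfunction $\psi=\psi(k,p)$ with $\psi(0)=1$. Denote its eigenvalue by $e^h$, $h=h(k,p)$. From $e^{nh}\psi\asymp\int w\psi$ we obtain
\begin{equation}\label{psi}
\psi\asymp1,\qquad|h|\le C .
\end{equation}
If $\varkappa=\kappa(x,x,\cdot,\cdot)$ and $w=(a(x,\cdot)+s)^{-1}>0$, then
\begin{equation}\label{equiv}
G(p,x)<s\ \Longrightarrow\ h(k,p)\le0\ \Longrightarrow\ G(p,x)\le s .
\end{equation}
Indeed, \eqref{G} says that $Pf\le f$ for $f=\varphi/w$. This bounds the powers of $P$, so $h\le0$. For the second implication take $\varphi=w\psi$.

Next set
\[
\pi(\xi,z)=e^{-h}k(\xi,z)e^{p\cdot z}\frac{\psi(\xi-z)}{\psi(\xi)},\qquad\Pi f(\xi)=\int\pi(\xi,z)f(\xi-z)\,dz .
\]
Then $\Pi1=1$ and $\Pi^nf\asymp\int wf$ for $f\ge0$. This is Doeblin's condition. Hence $\operatorname{osc}\Pi^nf\le(1-c)\operatorname{osc}f$, and $\Pi$ has an invariant probability density $\mu\asymp w$ on $\T^d$. The flux $Q(\xi,z)=\mu(\xi)\pi(\xi,z)$ satisfies
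\begin{gather}
\int Q(\xi,z)\,dz=\mu(\xi)=\int Q(\xi+z,z)\,dz,\label{bal}\\
c\,\mathbf 1_{\{|z|\le z_0\}}\le\frac{Q(\xi,z)}{w(\xi)w(\xi-z)}\le CJ(z)e^{N|z|}.\label{Qb}
\end{gather}
Put $\langle F\rangle=\int_{\T^d}\int_{\R^d}QF\,dz\,d\xi$. Then $\langle e^{t|z|}\rangle\le C_t$. For periodic $f$ we have $\langle D_zf\rangle=0$, and $\langle f(\xi-z)\rangle\asymp\int wf$ if $f\ge0$.

The first part of the next lemma is a quantitative form of the Donsker--Varadhan variational inequality \cite{DV}.

\begin{lem}\label{L2}
Let $k$ and $k'=ke^g$ be $N$-kernels, and let $|p|,|p'|\le N$. Write $h'=h(k',p')$ and $\psi'=\psi(k',p')$; the bracket refers to $(k,p)$.
\begin{itemize}
\item[(i)] If $p'=p$, then $h'\ge h+\langle g\rangle$. If $|g|\le N$, then
\[
h'\ge h+\langle z\rangle\cdot(p'-p)+\langle g\rangle+c|p'-p|^2-C\langle g^2\rangle .
\]
\item[(ii)] If $|g|\le N$ and $|g(\xi,z)|\le\bar g(\xi-z)$ with periodic $\bar g$, then
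\[
\|\log\psi'-\log\psi\|_\infty\le C\sigma,\qquad\sigma:=|p'-p|+\int_{\T^d}w\bar g .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $f=\psi'/\psi$, so that $f\asymp1$ and $f(0)=1$. The equation for $\psi'$ reads
\begin{equation}\label{feq}
e^{h'-h}f(\xi)=\int\pi(\xi,z)e^{g+(p'-p)\cdot z}f(\xi-z)\,dz .
\end{equation}

(i) Put $F=g+(p'-p)\cdot z+D_z\log f-(h'-h)$. By \eqref{feq}, $\langle e^F\rangle=1$, that is,
\[
h'-h=\langle g\rangle+\langle z\rangle\cdot(p'-p)+\langle e^F-1-F\rangle .
\]
The last integrand is nonnegative, which proves the first claim. If $|g|\le N$, then $F$ is bounded for $|z|\le z_0$. There $Q\ge c$ and $e^F-1-F\ge c(F-g)^2-Cg^2$. The mean of $F-g$ in $\xi$ equals $(p'-p)\cdot z-(h'-h)$. By Jensen's inequality and the symmetry of the ball,
\[
\int_{|z|\le z_0}\int_{\T^d}(F-g)^2d\xi\,dz\ge c|p'-p|^2 .
\]
This proves the second claim.

(ii) By \eqref{feq} and \eqref{basic}, $|e^{h'-h}f-\Pi f|\le C\sigma$. Integration against $\mu$ gives $|e^{h'-h}-1|\le C\sigma$. Hence $|f-\Pi f|\le C\sigma$ and $|f-\Pi^nf|\le C\sigma$. Therefore $\operatorname{osc}f\le(1-c)\operatorname{osc}f+C\sigma$, and the claim follows from $f(0)=1$.
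\end{proof}

\subsection{Averaging of the flux}

Fix an even function $0\le\phi\in C_0^\infty(B_{1/2})$ with $\int\phi=1$, and let $\phi_R=R^{-d}\phi(\cdot/R)$. For $R\ge4\sqrt d$ define
\[
\zeta=\phi_R*\tau,\qquad\tau(\xi)=\prod_{i=1}^d(1-|\xi_i|)_+ .
\]
The tent function has the classical properties $\sum_l\tau(\xi+l)=1$ and $\sum_l(\xi+l)\tau(\xi+l)=0$, where $l$ runs over $\mathbb Z^d$. Since $\phi$ is even, $\zeta$ inherits both. So for every periodic $f\in L^1(\T^d)$,
\begin{equation}\label{exact}
\int\zeta f\,d\xi=\int_{\T^d}f,\qquad\int\xi\,\zeta f\,d\xi=0,\qquad\int f\,\nabla\zeta\,d\xi=0 .
\end{equation}
Moreover, $\operatorname{supp}\zeta\subset B_R$ and $|\nabla^j\zeta|\le CR^{-d-j}$ for $j\le2$. By \eqref{gl},
\begin{equation}\label{sq}
|\nabla\zeta|\le CR^{-1-d/2}\sqrt\zeta,\qquad\operatorname{Lip}\sqrt\zeta\le CR^{-1-d/2}.
\end{equation}

\begin{lem}\label{L3}
Let $v\in C(\R^d)$ satisfy $|D_yv|\le N(1+|y|)$ for all $y$, and $\int v\nabla\zeta\,d\xi=0$. Put
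\[
T(v)=\iint\zeta(\xi)Q(\xi,z)D_zv(\xi)\,dz\,d\xi,\qquad\mathcal D=\iint_{|z|\le z_0}\zeta(\xi)Q(\xi,z)|D_zv(\xi)|^2dz\,d\xi .
\]
Then $|T(v)|\le C(R^{-1}\sqrt{\mathcal D}+R^{-2})$.
\end{lem}

\begin{proof}
Let $A=\sqrt{\mathcal D}+R^{-1}$, $\beta(y)=\|\sqrt\zeta\,D_yv\|_{L^2}$ and $\bar v(\xi)=\int_Yv(\xi-y)\,dy$.

\emph{Step 1.} We claim that
\begin{equation}\label{P1}
\beta(y)\le C(1+|y|)^2A\qquad\text{for all }y .
\end{equation}
We have $D_{y+y'}v=D_yv+D_{y'}v(\cdot-y)$, and $\|\sqrt{\zeta(\cdot+y)}-\sqrt\zeta\|_{L^2}\le C|y|/R$ by \eqref{sq}. Hence
\[
\beta(y+y')\le\beta(y)+\beta(y')+C|y|(1+|y'|)/R .
\]
For $|y|\le z_0/2$, split $y=z+(y-z)$ and average over $|z|\le z_0/2$. Since $\int_{|z|\le z_0}\beta^2\le C\mathcal D$ by \eqref{Qb}, this gives $\beta(y)\le CA$. A general $y$ is a sum of at most $C(1+|y|)$ equal steps of this size, and \eqref{P1} follows.

\emph{Step 2.} We claim that
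\begin{equation}\label{P2}
\int\zeta w|v-\bar v|^2d\xi\le CA^2 .
\end{equation}
Let $F(\xi)=\int_{|y|\le\sqrt d+1}|D_yv(\xi)|^2dy$. Then $F\le C$, and $\int\zeta F\le CA^2$ by \eqref{P1}. For $|z|\le z_0$,
\[
|v-\bar v|^2(\xi)\le2|D_zv(\xi)|^2+2F(\xi-z).
\]
Multiply by $\zeta w$ and integrate in $\xi$ and in $|z|\le z_0$. The first term contributes at most $C\mathcal D$, by \eqref{Qb}. By \eqref{sq} and $\int_{\T^d} w\le N$, the second contributes
\[
2\int F(\xi)\int_{|z|\le z_0}(\zeta w)(\xi+z)\,dz\,d\xi\le C\int F\bigl(\zeta+R^{-d-2}\mathbf 1_{B_{2R}}\bigr)d\xi\le CA^2 .
\]

\emph{Step 3.} The function $f=v-\bar v$ is bounded, and \eqref{bal} gives
\[
T(f)=\iint f(\xi)Q(\xi+z,z)\bigl(\zeta(\xi+z)-\zeta(\xi)\bigr)dz\,d\xi .
\]
Replace the difference by $z\cdot\nabla\zeta(\xi)$. The remainder is at most $C|z|^2R^{-d-2}$ and vanishes for $|\xi|>R+|z|$. By periodicity it contributes at most $CR^{-2}\langle(1+|z|)^{d+2}\rangle\le CR^{-2}$. Also $\int Q(\xi+z,z)|z|\,dz\le Cw(\xi)$, by \eqref{Qb} and \eqref{basic}. Using \eqref{sq}, the Cauchy--Schwarz inequality and \eqref{P2}, we get
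\[
|T(f)|\le C\int w|f||\nabla\zeta|\,d\xi+CR^{-2}\le CA/R .
\]

\emph{Step 4.} Let $\bar Q(z)=\int_{\T^d}Q(\xi,z)\,d\xi$; this function has bounded moments of every order. A change of variables gives
\[
T(\bar v)=\int_Y\iint\zeta(\xi+y)Q(\xi+y,z)D_zv(\xi)\,dz\,d\xi\,dy .
\]
For $y\in Y$, \eqref{sq} yields $|\zeta(\xi+y)-\zeta(\xi)|\le C(R^{-1-d/2}\sqrt{\zeta(\xi)}+R^{-d-2})\mathbf 1_{B_{2R}}(\xi)$. So replacing $\zeta(\xi+y)$ by $\zeta(\xi)$ costs at most
\[
C\int\bar Q(z)\bigl(R^{-1}\beta(z)+R^{-2}(1+|z|)\bigr)dz\le CA/R .
\]
What remains is $\int\bar Q(z)\Theta(z)\,dz$, where $\Theta(z)=\int v(\xi)(\zeta(\xi+z)-\zeta(\xi))\,d\xi$. Now $\Theta(0)=0$, and the hypothesis $\int v\nabla\zeta=0$ gives $\nabla\Theta(z)=\int D_zv\,\nabla\zeta\,d\xi$. Hence $|\nabla\Theta(z)|\le C\beta(z)/R$ and $|\Theta(z)|\le C(1+|z|)^3A/R$. Thus $|T(\bar v)|\le CA/R$. Together with Step 3 this proves the lemma.
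\end{proof}

\section{Locally periodic case}\label{s4}

\subsection{Slowly varying coefficients}

In this subsection $a$ and $\kappa$ are defined and continuous for all $x,y\in\R^d$, obey the bounds in \eqref{coef}, and are $C^2$ in the slow variables. We assume that for some $r,\delta>0$,
\begin{equation}\label{slow}
r^2|\nabla_x^2a|\le\delta,\qquad r^2|\nabla^2_{x,y}\kappa|\le\delta,\qquad R^{-2}\le\delta,\quad\text{where }R=r/\ve .
\end{equation}

\begin{prop}\label{key}
For every $S>0$ there are $L,\delta_0>0$, depending only on $J$, $M$, $S$, with the following property. Let \eqref{slow} hold with $\delta\le\delta_0$, and let $s_0\le S$ be such that $a+s_0\ge\delta$ everywhere.
\begin{itemize}
\item[(a)] If $W$ is $S$-Lipschitz on $\R^d$ and $G(\nabla W,x)<s_0$ a.e. in $\Omega^r$, then $-\lambda_\ve\le s_0+L\delta$.
\item[(b)] If $-\lambda_\ve<s_0$, then some $W\in C^\infty(\Omega^{-5r})$ satisfies $G(\nabla W,x)\le s_0+L\delta$ in $\Omega^{-5r}$.
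\end{itemize}
\end{prop}

\begin{proof}
We will choose $L\ge1$ large, and then $\delta_0$ so small that $L\delta\le1$ and $R\ge4\sqrt d$. The constants $c$, $C$, $N$ below depend only on $J$, $M$, $S$, and not on $L$. Put
\[
s=s_0+L\delta,\qquad w=\frac1{a+s},\qquad w_0=\frac1{a+s_0},\qquad\theta(x)=\delta\int_{\T^d}w(x,\xi)^2d\xi .
\]
Then
\begin{equation}\label{gain}
w\ge c,\qquad L\delta w\le1,\qquad w_0\ge w(1+L\delta w),\qquad\theta\ge c\delta\ge cR^{-2}.
\end{equation}
By \eqref{gl} applied to $a+s$, we have $r|\nabla_x\log w|\le\sqrt{2\delta w}\le\sqrt2$. Therefore
\begin{equation}\label{comp}
w(x',\xi)\asymp w(x,\xi),\qquad\theta(x')\asymp\theta(x)\qquad\text{for }|x'-x|\le4r .
\end{equation}
Let $\ell(x,y,\xi,\eta)=\log\bigl(\kappa(x,y,\xi,\eta)w(y,\eta)\bigr)$. Applying \eqref{gl} to $\kappa$ as well, we find
\begin{equation}\label{ell}
r|\nabla_{x,y}\ell|\le C\sqrt{\delta w(y,\eta)},\qquad r^2|\nabla^2_{x,y}\ell|\le C\delta w(y,\eta).
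\end{equation}
When the fast arguments of $\ell$ are omitted they are $(\xi,\xi-z)$. The kernel frozen at $x$ is $k_x(\xi,z)=J(z)e^{\ell(x,x)}$. Whenever it is an $N$-kernel, the corresponding bracket satisfies
\begin{equation}\label{th}
\langle\delta w(x,\xi-z)\rangle\asymp\theta(x).
\end{equation}

\medskip
\emph{Proof of (a). Step 1: the gain from raising $s_0$ to $s$.} By Lemma~\ref{L1}(iii) and continuity, $\int w_0(y,\xi)\,d\xi\le C$ for all $y\in\Omega^r$. So $k_y$ and $k_yw_0/w$ are $N$-kernels; here $w_0/w$ is evaluated at $(y,\xi-z)$. By \eqref{equiv}, $h(k_yw_0/w,\nabla W(y))\le0$ for a.e. $y\in\Omega^r$. By \eqref{gain}, $\log(w_0/w)\ge L\delta w/2$. The first claim of Lemma~\ref{L2}(i) and \eqref{th} now give
\begin{equation}\label{a1}
h(k_y,\nabla W(y))\le-cL\theta(y)\quad\text{for a.e. }y\in\Omega^r .
\end{equation}

\emph{Step 2: the gain from smoothing.} Let
\[
W_r=W*\phi_r,\qquad p(x)=\nabla W_r(x),\qquad V(x)=\int\phi_r(x-y)|\nabla W(y)-p(x)|^2dy .
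\]
We have $\nabla^2W_r(x)=\int\nabla\phi_r(x-y)\otimes(\nabla W(y)-p(x))\,dy$ and $|\nabla\phi|^2\le C\phi$. Hence
\begin{equation}\label{a2}
|\nabla^2W_r(x)|\le Cr^{-1}\sqrt{V(x)},\qquad|\nabla^3W_r|\le Cr^{-2}.
\end{equation}
Fix $x\in\overline\Omega$. For $|y-x|<r$ apply Lemma~\ref{L2}(i) to the pairs $(k_x,p(x))$ and $(k_y,\nabla W(y))$. By \eqref{comp} and \eqref{ell}, the function $g=\ell(y,y)-\ell(x,x)$ satisfies $g^2\le C\delta w(x,\xi-z)\le C$. It also differs from a linear function of $y-x$ by at most $C\delta w(x,\xi-z)$.

Integrate the resulting inequality against $\phi_r(x-y)\,dy$. The terms linear in $y-x$ and in $\nabla W(y)-p(x)$ vanish. Using \eqref{comp}, \eqref{th} and \eqref{a1}, we obtain
\begin{equation}\label{a3}
h(k_x,p(x))\le-cV(x)-(cL-C)\theta(x).
\end{equation}

\emph{Step 3: the test function.} For $x\in\overline\Omega$ let
\[
\psi_x=\psi(k_x,p(x)),\qquad u(x)=e^{-W_r(x)/\ve}\psi_x(x/\ve),\qquad\rho(x)=w(x,x/\ve)u(x).
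\]
The function $\rho$ is positive, and it is continuous by Lemma~\ref{L2}(ii). Write $\xi=x/\ve$ and $y=x-\ve z$. The required inequality $\mathcal L_\ve\rho\ge-s\rho$ is equivalent to
\[
I(x):=\int_{\{z:\,y\in\Omega\}}J(z)e^{\ell(x,y)}\frac{u(y)}{u(x)}\,dz\le1 .
\]
We have $e^\ell\le M/\delta$ and $u(y)/u(x)\le Ce^{S|z|}$. So the region $|z|>R$ contributes at most $C\delta^{-1}R^{-4}\le C\theta(x)$.

For $|z|\le R$ the integrand equals $e^h\pi(\xi,z)e^{E}$, where $h$ and $\pi$ belong to $(k_x,p(x))$ and
\[
E=\bigl[\ell(x,y)-\ell(x,x)\bigr]+\Bigl[\frac{W_r(x)-W_r(y)}\ve-p(x)\cdot z\Bigr]+\log\frac{\psi_y(\xi-z)}{\psi_x(\xi-z)} .
\]
Clearly $|E|\le C(1+|z|)$. For a finer bound, let $V=V(x)$, $\theta=\theta(x)$ and $\bar g=C|z|R^{-1}\sqrt{\delta w(x,\cdot)}$.

By \eqref{ell}, the first term of $E$ is at most $\bar g(\xi-z)$ in absolute value, and $\bar g$ is also a majorant for $\log(k_y/k_x)$ as in Lemma~\ref{L2}(ii). By \eqref{a2}, the second term and $|p(y)-p(x)|$ are at most $C(1+|z|)^3(R^{-1}\sqrt V+R^{-2})$. The Cauchy--Schwarz inequality gives
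\[
\int_{\T^d}w\sqrt{\delta w}\le\Bigl(\int_{\T^d}w\Bigr)^{1/2}\sqrt\theta\le C\sqrt\theta .
\]
Estimating the third term by Lemma~\ref{L2}(ii), we arrive at
\[
|E|\le C(1+|z|)^3\Bigl(R^{-1}\bigl(\sqrt V+\sqrt\theta+\sqrt{\delta w(x,\xi-z)}\,\bigr)+R^{-2}\Bigr).
\]
Now use $e^E\le1+|E|e^{C(1+|z|)}$, the bound $\pi\le CJ(z)e^{S|z|}w(x,\xi-z)$, and \eqref{basic}. Since $|h|\le C$ and $R^{-2}\le C\theta$, we get
\[
I(x)\le e^h\bigl(1+CR^{-1}\sqrt V+C\theta\bigr).
\]
Finally $CR^{-1}\sqrt V-cV\le C'R^{-2}$, so \eqref{a3} gives $\log I(x)\le-(cL-C)\theta$. This is negative for large $L$, and (a) is proved.

\medskip
\emph{Proof of (b). Step 1: a Harnack inequality.} Take a positive $\rho\in C(\overline\Omega)$ with $\mathcal L_\ve\rho\ge-s_0\rho$, and regard it as a function of $\xi=x/\ve$. For $\ve\xi\in\Omega^{-r}$ put
\[
u(\xi)=\int_{|z|\le R}J(z)\kappa\bigl(\ve\xi,\ve(\xi-z),\xi,\xi-z\bigr)\rho(\xi-z)\,dz,\qquad U(\xi)=\int_{B_{z_0/2}(\xi)}\rho .
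\]
Then
\begin{equation}\label{b1}
\rho(\xi)\ge w_0(\ve\xi,\xi)u(\xi)\ge c\,u(\xi).
\end{equation}
Fix $x_0=\ve\xi_0\in\Omega^{-5r}$. We use a chaining argument; compare \cite{Cov12}.

If $\xi,\xi'\in B_{4R}(\xi_0)$ and $|\xi-\xi'|\le z_0/2$, then $\rho(\xi')\ge cu(\xi')\ge cU(\xi)$. Integrating over the intersection of two balls of radius $z_0/2$, we see that the values of $U$ at points of $B_{7R/2}(\xi_0)$ at distance at most $z_0/2$ are comparable. Hence
\[
U(\xi')\le Ce^{C|\xi-\xi'|}U(\xi)\quad\text{in }B_{7R/2}(\xi_0).
\]
Cover the domain of integration in $u$ by balls of radius $z_0/2$ centered on a lattice, and use \eqref{J}. This gives $u\asymp U$ on the closed ball $\mathcal B=\overline{B_{2R}(\xi_0)}$. Thus
\begin{equation}\label{b2}
|\log u(\xi)-\log u(\xi')|\le C(1+|\xi-\xi'|)\quad\text{on }\mathcal B .
\end{equation}
Moreover, by \eqref{comp} and \eqref{b1},
\[
\int_{\T^d}w(x_0,\xi)\,d\xi\le C\int_{\xi_0+Y}\frac\rho u\,d\xi\le C .
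\]
So $k_{x_0}$ is an $N$-kernel.

\emph{Step 2: the subsolution.} Define the smooth function
\[
W(x)=-\ve\int\zeta(\xi-x/\ve)\log u(\xi)\,d\xi,\qquad x\in\Omega^{-5r}.
\]
Then $p:=\nabla W(x_0)=\int\nabla\zeta(\xi-\xi_0)\log u(\xi)\,d\xi$, and $|p|\le C$ by \eqref{b2}. Let $h$, $\psi$, $\pi$, $\mu$, $Q$ belong to $(k_{x_0},p)$. By \eqref{equiv} it suffices to show that $h\le0$.

On $\mathcal B$ set
\[
v(\xi)=\log u(\xi)+p\cdot(\xi-\xi_0)-\log\psi(\xi).
\]
Extend $v$ to $\R^d$ by composing with the nearest point projection onto $\mathcal B$. By \eqref{psi} and \eqref{b2}, $|D_yv|\le C(1+|y|)$. By \eqref{exact} and the choice of $p$,
\[
\int v(\xi)\nabla\zeta(\xi-\xi_0)\,d\xi=p-p-0=0 .
\]
The class of $N$-kernels is translation invariant, so Lemma~\ref{L3} applies with $\zeta$ centered at $\xi_0$. Let $T(v)$ and $\mathcal D$ be as in that lemma, and write $w=w(x_0,\cdot)$, $\theta=\theta(x_0)$.

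\emph{Step 3: averaging the inequality.} Let $|\xi-\xi_0|\le R$, $|z|\le R$ and $g=\ell(\ve\xi,\ve(\xi-z))-\ell(x_0,x_0)$. Insert \eqref{b1} into the definition of $u$, and use \eqref{gain} and \eqref{comp}. This gives
\begin{equation}\label{b3}
e^{-h}\ge\int_{|z|\le R}\pi(\xi,z)\,e^{g+D_zv(\xi)}\bigl(1+cL\delta w(\xi-z)\bigr)dz .
\end{equation}
By \eqref{ell}, $g^2\le C\delta w(\xi-z)\le C$. So the exponent is bounded for $|z|\le z_0$, and the factor multiplying $\pi$ in \eqref{b3} is at least
\[
1+g+D_zv+\mathbf 1_{\{|z|\le z_0\}}\bigl(c|D_zv|^2-Cg^2+cL\delta w(\xi-z)\bigr).
\]
Multiply \eqref{b3} by $\zeta(\xi-\xi_0)\mu(\xi)$ and integrate in $\xi$. By \eqref{exact} the left-hand side becomes $e^{-h}$. The terms on the right are estimated as follows.
\begin{itemize}
\item The terms $1$ and $D_zv$ give $1+T(v)+O(R^{-2})$. The error comes from the missing region $|z|>R$.
\item The last three terms give at least $c\mathcal D-C\theta+cL\theta$, by \eqref{exact}, \eqref{Qb} and \eqref{th}.
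\item For $g$, Taylor's formula and \eqref{ell} give
\[
g=\ve(\xi-\xi_0)\cdot(\nabla_x\ell+\nabla_y\ell)-\ve z\cdot\nabla_y\ell+O(\delta w(\xi-z)),
\]
with the derivatives taken at $(x_0,x_0,\xi,\xi-z)$. They are periodic in $\xi$, so the first term integrates to zero by \eqref{exact}. The second is bounded by
\[
C|z|R^{-1}\sqrt{\delta w(\xi-z)}\le C\bigl(|z|^2R^{-2}+\delta w(\xi-z)\bigr).
\]
Hence $g$ contributes $O(\theta)$.
\end{itemize}
By Lemma~\ref{L3} and $R^{-2}\le C\theta$, we conclude that
\[
e^{-h}\ge1+c\mathcal D-CR^{-1}\sqrt{\mathcal D}+(cL-C)\theta\ge1+(cL-C')\theta .
\]
Thus $h\le0$ for large $L$, and (b) is proved.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $m=\min_{\overline\Omega\times\T^d}a$. By Lemma~\ref{L1}(i), $-m\le\Lambda\le C$. Extend $a$ to $x\in\R^d$ by
\[
\min\Bigl\{M,\ \min_{x'\in\overline\Omega}\bigl(a(x',\xi)+\omega(|x-x'|)\bigr)\Bigr\},
\]
and extend $\kappa$ in the same way. Since $\omega$ is subadditive, this preserves \eqref{mod}, the bounds in \eqref{coef}, and the inequality $a\ge m$.

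We need the inward shift familiar from state constraint problems \cite{CDL}. In a chart where $\Omega$ is a Lipschitz epigraph, the vertical derivative of $\mathrm d$ is bounded below by a positive constant a.e. near $\partial\Omega$. Gluing the vertical directions by a partition of unity, we get a smooth vector field $\nu$ with $\nu\cdot\nabla\mathrm d\ge3$ a.e. near $\partial\Omega$. Its support can be placed in any given neighborhood of $\partial\Omega$. For small $t>0$ the map $\Psi_t(x)=x+t\nu(x)$ is a diffeomorphism of $\R^d$, and $\Psi_t(\Omega^t)\subset\Omega^{-t}$.

Let $W$ be locally Lipschitz in $\Omega^{-t}$, with $G(\nabla W,x)\le s\le C$ a.e. By Lemma~\ref{L1}, $\nabla W$ is bounded and
\begin{equation}\label{shift}
G\bigl(\nabla(W\circ\Psi_t)(x),x\bigr)\le G\bigl(\nabla W(\Psi_t(x)),\Psi_t(x)\bigr)+C\omega(t)\quad\text{a.e. in }\Omega^t .
\end{equation}
Use $(W\circ\Psi_t)*\phi_t$ as a test function in \eqref{Lam}. By convexity and Lemma~\ref{L1}(ii),
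\begin{equation}\label{inner}
\Lambda\le s+C\omega(t).
\end{equation}

Next let $a(x_*,\xi_*)=m$ with $x_*\in\overline\Omega$, and take $t=\sqrt d\,\ve$. The cube $\Psi_t(x_*)+\ve Y$ lies in $\Omega$ and contains a point $x$ with $x/\ve=\xi_*$ in $\T^d$. So Lemma~\ref{L1}(i) gives, for small $\ve$,
\begin{equation}\label{ess}
\lambda_\ve\le m+C\omega(\ve).
\end{equation}

Now fix $r\in(0,1]$ and put $\delta=C_1(\omega(r)+\ve^2/r^2)$. Since $\lambda_\ve$ and $\Lambda$ are bounded, we may assume that $\delta$ is as small as needed. Then $r$ is small and $\ve\le r$. Convolve $a$ and $\kappa$ with $\phi_r$ in each slow variable. For a suitable $C_1$ the new coefficients satisfy \eqref{slow} and differ from the old ones by at most $C\delta$, and still $a\ge m$. Let $\lambda_\ve^r$ and $G^r$ correspond to them. By Lemma~\ref{L1}(ii), $|\lambda_\ve^r-\lambda_\ve|\le C\delta$, and $|G^r-G|\le C\delta$ for bounded $p$.

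\emph{Lower bound.} Choose $W\in C^1(\overline\Omega)$ with $G(\nabla W,x)\le\Lambda+\delta$. Its gradient is bounded by Lemma~\ref{L1}(iii). Since $\Omega$ is a Lipschitz domain, $W$ extends to a $C$-Lipschitz function on $\R^d$. By \eqref{shift},
\[
G^r(\nabla(W\circ\Psi_r),x)<s_0:=\Lambda+C\delta\quad\text{a.e. in }\Omega^r,
\]
where we take $C\ge1$. Then $m+s_0\ge\delta$, and Proposition~\ref{key}(a) gives $-\lambda_\ve\le\Lambda+C'\delta$.

\emph{Upper bound.} By \eqref{ess}, for large $C$ the number $s_0=-\lambda_\ve+C\delta$ satisfies $s_0>-\lambda_\ve^r$ and $m+s_0\ge\delta$. Proposition~\ref{key}(b), together with Lemma~\ref{L1}(ii) and (iii), provides a smooth $W'$ with
\begin{equation}\label{Wp}
G(\nabla W',x)\le-\lambda_\ve+C'\delta\quad\text{in }\Omega^{-5r}.
\end{equation}
By \eqref{inner} with $t=5r$, $\Lambda\le-\lambda_\ve+C''\delta$.

This proves \eqref{intro}. In the H\"older case take $r=\ve^{2/(2+\alpha)}$. \qed

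\subsection{Proof of Theorem \ref{T2}}

Constants may now depend on all the data except $\ve$. By \eqref{inact} and Lemma~\ref{L1}(i), $a\ge\gamma-\Lambda$ on $\partial\Omega\times\T^d$. Using smooth cutoffs, we make the given extensions equal to suitable constants outside a thin neighborhood of $\overline\Omega$ (of $\overline\Omega\times\overline\Omega$ for $\kappa$). After enlarging $M$, we may thus assume that the bounds in \eqref{coef} hold everywhere and that
\[
a\ge m_*:=\min\{m,\ \gamma/2-\Lambda\}\quad\text{on }\R^d\times\T^d .
\]
Note that $m_*+\Lambda\ge0$, and that \eqref{mod} holds with $\omega(t)=Ct$.

Take $r=\ve^{2/(3+\alpha)}$ and $\delta=C_1r^{1+\alpha}$, so that $\ve\le\ve^2/r^2=r^{1+\alpha}$ for $\ve\le1$. Mollify the coefficients as before. Since $\phi$ is even, they change by $O(r^{1+\alpha})$, and \eqref{slow} holds for a suitable $C_1$.

\emph{Lower bound.} Extend the function $W$ from \eqref{inact} to a Lipschitz function on $\R^d$, and choose $\nu$ supported in $\{|\mathrm d|<\gamma/2\}$. Off $\operatorname{supp}\nu$ we have $W\circ\Psi_r=W$. On $\Omega^r\cap\operatorname{supp}\nu$ the right-hand side of \eqref{shift} is at most $\Lambda-\gamma+Cr$. So, for small $\ve$, $G(\nabla(W\circ\Psi_r),x)\le\Lambda$ a.e. in $\Omega^r$. Proposition~\ref{key}(a) with $s_0=\Lambda+C\delta$ gives $-\lambda_\ve\le\Lambda+C'\delta$.

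\emph{Upper bound.} For small $\ve$ we have $\lambda_\ve\le m+C\ve$ by \eqref{ess}, and $\lambda_\ve\le\gamma/2-\Lambda$ by Theorem~\ref{T1}. Hence $\lambda_\ve\le m_*+C\delta$. As before, Proposition~\ref{key}(b) gives a function $W'$ satisfying \eqref{Wp}.

Suppose that $s':=-\lambda_\ve+C'\delta<\Lambda$, with $\ve$ so small that $5r<\gamma/2$. Take $\vartheta\in C_0^\infty(\Omega^{-\gamma/2})$ equal to $1$ on $\Omega^{-\gamma}$, and let $\widetilde W=W+\sigma\vartheta(W'-W)$ with $0<\sigma<1$. By convexity and \eqref{inact}, almost everywhere
\[
G(\nabla\widetilde W,x)\le\begin{cases}(1-\sigma)\Lambda+\sigma s'&\text{in }\Omega^{-\gamma},\\ \Lambda-\gamma+O(\sigma)&\text{in }\Omega\setminus\Omega^{-\gamma}.\end{cases}
\]
For small $\sigma$ both bounds are less than $\Lambda$. This contradicts \eqref{inner} as $t\to0$. Hence $\Lambda\le-\lambda_\ve+C'\delta$. \qed

\section{Optimality of the rates}\label{s5}

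\begin{proof}[Proof of Theorem \ref{T3}]
Here $G(p,x)=\widehat J(p)-a(x)$ with $\widehat J(p)=\int J(z)e^{p\cdot z}dz$. To see this, take $\varphi=1$ in \eqref{G} for one inequality, and evaluate \eqref{G} at a minimum point of $\varphi$ for the other.

Let $p_0$ minimize $\widehat J$. The function $W=p_0\cdot x$ shows that $\Lambda\le\widehat J(p_0)$, and evaluation at a zero of $a$ shows that equality holds. Moreover,
\[
\int J(z)e^{p_0\cdot z}z\,dz=0,\qquad\sigma:=\int J(z)e^{p_0\cdot z}z_1^2\,dz>0 .
\]
Define $r$ by $f(r)=\sigma\ve^2/r^2$. Then $r\to0$ and $\ve/r\to0$ as $\ve\to0$. Put $q=(x_1-t)/r$ and $\rho(x)=e^{-p_0\cdot x/\ve}(2+\cos q)$. Extending the integral in \eqref{op} to $\R^d$ and using Taylor's formula, we get
\[
\frac{\mathcal L_\ve\rho}{\rho}+\Lambda\ge a(x)+\frac{\sigma\ve^2}{2r^2}\,\frac{\cos q}{2+\cos q}-C\frac{\ve^3}{r^3}.
\]
If $|q|\le1$, then $\cos q/(2+\cos q)\ge1/6$. If $|q|>1$, this fraction is at least $-1$, while $a(x)\ge f(r)=\sigma\ve^2/r^2$. In both cases \eqref{lam} gives, for small $\ve$,
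\[
\lambda_\ve+\Lambda\ge\frac{\sigma\ve^2}{12r^2}-C\frac{\ve^3}{r^3}\ge c\Bigl(f(r)+\frac{\ve^2}{r^2}\Bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCV} H. Berestycki, J. Coville, H.-H. Vo, On the definition and the properties of the principal eigenvalue of some nonlocal operators, J. Funct. Anal. 271 (2016), 2701--2751.
\bibitem{CDL} I. Capuzzo-Dolcetta, P.-L. Lions, Hamilton--Jacobi equations with state constraints, Trans. Amer. Math. Soc. 318 (1990), 643--683.
\bibitem{CD} L.-P. Chaintron, S. Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations, arXiv:2506.13255.
\bibitem{Cov10} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, J. Differential Equations 249 (2010), 2921--2953.
\bibitem{Cov12} J. Coville, Harnack type inequality for positive solution of some integral equation, Ann. Mat. Pura Appl. 191 (2012), 503--528.
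\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, Proc. Nat. Acad. Sci. USA 72 (1975), 780--783.
\bibitem{EG} L. C. Evans, D. Gomes, Effective Hamiltonians and averaging for Hamiltonian dynamics I, Arch. Ration. Mech. Anal. 157 (2001), 1--33.
\bibitem{LCW} F. Li, J. Coville, X. Wang, On eigenvalue problems arising from nonlocal diffusion models, Discrete Contin. Dyn. Syst. 37 (2017), 879--903.
\bibitem{PR16} A. Piatnitski, V. Rybalko, On the first eigenpair of singularly perturbed operators with oscillating coefficients, Comm. Partial Differential Equations 41 (2016), 1--31.
\bibitem{PR} A. Piatnitski, V. Rybalko, Homogenization of nonlocal spectral problems, arXiv:2401.16576.
\bibitem{PSSZ} A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, Homogenization of non-symmetric convolution type operators, arXiv:2506.07176.
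\bibitem{PZ17} A. Piatnitski, E. Zhizhina, Periodic homogenization of nonlocal operators with a convolution-type kernel, SIAM J. Math. Anal. 49 (2017), 64--81.
\bibitem{PZ19} A. Piatnitski, E. Zhizhina, Homogenization of biased convolution type operators, Asymptot. Anal. 115 (2019), 241--262.
\bibitem{RR} V. Rybalko, A. Rybalko, Short scale asymptotics in nonlocal spectral problems, arXiv:2610.13513.
\bibitem{Sim} B. Simon, Semiclassical analysis of low lying eigenvalues, I, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.
\bibitem{TZ} S. Tu, J. Zhang, On the regularity of stochastic effective Hamiltonian, arXiv:2312.15649.
\bibitem{VX} H.-H. Vo, M.-Z. Xin, Generalized principal eigenvalues of spatially periodic nonlocal operators with applications to noncooperative KPP systems, arXiv:2611.01667.
\end{thebibliography}

\end{document}
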